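\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\bL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Br}{{\rm Br}}

\begin{document}
\title[Weyl group invariants in equivariant cobordism]
{Weyl group invariants in equivariant cobordism of schemes}
\author{Claude}
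\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected linear algebraic group with a split maximal torus $T$,
over a field of characteristic zero. Krishna proved that the rational
$G$-equivariant cobordism of a scheme consists of the Weyl group invariants in
its $T$-equivariant cobordism. We give a short proof by applying base change to
one Cartesian square, formed from the Grothendieck--Springer map. The proof
treats singular schemes and non-reductive groups directly, and inverts only the
order of the Weyl group.

We also show by an example that the integral localization sequence for
equivariant cobordism need not be exact.
\end{abstract}
\maketitle

\section{Introduction}
We work over a field $k$ of characteristic zero. The algebraic cobordism
$\Omega_*$ of Levine and Morel \cite{LM} has an equivariant version, modelled
on the equivariant Chow groups of Totaro \cite{Totaro} and Edidin--Graham
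\cite{EG}. It was introduced by Deshpande \cite{DD} for smooth schemes, and by
Krishna \cite{Kr} and Heller--Malag\'on-L\'opez \cite{HML} in general.

Let $G$ be a connected linear algebraic group, let $T$ be a split maximal torus
of a Levi subgroup, and let $W$ be the Weyl group. Krishna's main theorem
\cite[Theorem~8.7]{Kr} says that for every quasi-projective scheme $X$ with a
linear $G$-action, restriction gives an isomorphism
\begin{equation}\label{eqn:main}
\Omega^G_*(X)_{\Q} \xrightarrow{\cong} \left(\Omega^T_*(X)_{\Q}\right)^W .
\end{equation}
Our purpose is to give a simpler proof. We obtain \eqref{eqn:main} in
Theorem~\ref{thm:W-inv}, under the same hypotheses and with any coefficient
ring in which $|W|$ is invertible.

The proof in \cite{Kr} passes through the motivic cobordism $MGL$. It uses
Levine's comparison theorem, the Hopkins--Morel spectral sequence, and results
on the higher Chow groups of finite quotients and of $G/N_G(T)$-fibrations. For
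smooth $X$ and reductive $G$, the proof in \cite{HML} first develops a
Leray--Hirsch theorem for isotrivial fibrations with cellular fibers. One can
also use the isomorphism $\Omega_{*} \otimes \Q \cong CH_* \otimes \bL_{\Q}$ of
\cite{LM}. This moves the problem to Chow groups, where one has to invoke the
corresponding theorem of Vistoli \cite{Vistoli} and Edidin--Graham
\cite[Proposition~6]{EG}.

We use none of these results, and we need no information about the cohomology
ring of $G/B$. Consider instead the Grothendieck--Springer map
$\mu : G \stackrel{B}{\times} \fb \to \fg$. By homotopy invariance, its source
computes the $T$-equivariant theory and its target computes the $G$-equivariant
theory. So $\mu_*$ is a transfer from $T$ to $G$. Over a regular semisimple
orbit, $\mu$ is a trivial covering with sheets indexed by $W$. Hence transfer
followed by restriction is $\sum_{w \in W} w$. Since $\mu$ has degree $|W|$,
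the other composite is $|W|$ plus a nilpotent operator. These two facts give
the theorem. The details are in Section~\ref{section:tori}, after we recall the
definitions in Sections~\ref{section:AC} and~\ref{section:EC}.

The strategy of combining a transfer with a double coset formula comes from
topology; see Becker--Gottlieb \cite{BG}, Brumfiel--Madsen \cite{BM} and
Feshbach \cite{Feshbach}. The closest algebraic work known to us is that of
Joshua and Pelaez \cite{JP}. They prove such formulas on smooth schemes, and
apply them with $|W|$ inverted, using an additivity theorem for the transfer in
motivic stable homotopy theory. The geometry of $\mu$ is classical
({\sl cf.} \cite[Section~3.1]{CG}). What we add is the use of $\mu_*$ as the
transfer, which makes the double coset formula an instance of base change.

The preprint \cite{Kr} announces one other main result, the exactness of the
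integral localization sequence \cite[Theorem~5.1]{Kr}. The published version
retains only the surjectivity \cite[Proposition~5.3]{KrP}. Khan and Ravi
\cite{KR} prove exactness with rational coefficients and record the integral
case as open. That statement cannot be proved in its original generality: we
give a counterexample in Theorem~\ref{thm:Loc}. The proof of \eqref{eqn:main}
is independent of this last section.

\section{Recollection of the Levine--Morel theory}\label{section:AC}
\noindent
{\bf Notations.} A scheme is a quasi-projective $k$-scheme. As in \cite{Kr}, a
$G$-scheme is required to carry an ample $G$-equivariant line bundle. The
Lazard ring $\bL = \Omega_*(k)$ is graded by dimension, so $\bL_0 = \Z$, and
$\bL_{>0}$ is the ideal of elements of positive degree.

The following theorem lists all the facts about cobordism that enter the proof
of \eqref{eqn:main}. None of them involves a group action. For the five parts,
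see respectively Lemma~2.5.11 and Theorems~7.1.1, 3.6.3, 3.2.7 and~4.5.1 of
\cite{LM}.

\begin{thm}[Levine--Morel]\label{thm:LM}
The graded $\bL$-modules $\Omega_*(Y)$ are additive for disjoint unions and
have the following properties.
\begin{enumerate}
\item[$(i)$] The group $\Omega_s(Y)$ is generated by the classes of projective
maps $Y' \to Y$ with $Y'$ smooth of dimension $s$. In particular, it is zero
for $s < 0$.
\item[$(ii)$] There are functorial $\bL$-linear push-forwards for projective
maps and pull-backs for l.c.i.\ maps. They commute in Tor-independent Cartesian
squares.
\item[$(iii)$] Pull-back to a torsor under a vector bundle is an isomorphism.
\item[$(iv)$] For $Z \subset Y$ closed,
$\Omega_*(Z) \to \Omega_*(Y) \to \Omega_*(Y - Z) \to 0$ is exact.
\item[$(v)$] One has $\Omega_*(Y)/\bL_{>0}\Omega_*(Y) \cong CH_*(Y)$,
compatibly with projective push-forward and smooth pull-back.
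\end{enumerate}
\end{thm}

\section{Niveau filtration and equivariant cobordism}\label{section:EC}
In this section we recall the definition of equivariant cobordism and check
that it makes sense. Let $F_m\Omega_*(Y)$ be the sum of the images of the
groups $\Omega_*(Z)$, for $Z \subset Y$ closed of dimension at most $m$. This
niveau filtration depends only on the module structure
({\sl cf.} \cite[Section~4.5]{LM}).

\begin{lem}\label{lem:Niv}
The $\bL$-module $F_m\Omega_*(Y)$ is generated by the groups $\Omega_s(Y)$ with
$s \le m$. Hence every $\bL$-linear map $\Omega_*(Y) \to \Omega_{*+e}(Y')$
sends $F_m$ into $F_{m+e}$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:LM}$(i)$, the submodule $F_m$ contains $\Omega_s(Y)$ for
$s \le m$. Conversely, if $\dim Z \le m < s$, then $CH_s(Z) = 0$, so
$\Omega_s(Z) \subset \bL_{>0}\Omega_*(Z)$ by $(v)$. By induction on $s$, the
module $\Omega_*(Z)$ is generated in degrees at most $m$.
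\end{proof}

Let $G$ be a linear algebraic group. For a principal $G$-bundle $E \to Y$ and a
$G$-scheme $M$, the associated bundle $M_E = (E \times M)/G$ is again
quasi-projective \cite[Proposition~7.1]{GIT}. \'Etale locally on $Y$, the
functor $M \mapsto M_E$ is the product with $Y$. So it preserves Cartesian
squares and smooth, \'etale and projective maps. For a closed subgroup $H$, we
have $(G/H)_E = E/H$.

A {\sl good pair} $(V,U)$ for $j \ge 0$ is a representation $V$ of $G$ with an
invariant open subset $U$, such that $V - U$ has codimension at least $j$ and
$U$ is a principal $G$-bundle over a scheme $U/G$. Good pairs exist
\cite[Remark~1.4]{Totaro}. For a $G$-scheme $X$ of dimension $d$, put
$e = \dim U/G$ and
\begin{equation}\label{eqn:level}
\Omega^G_i(X)_j =
\frac{\Omega_{i+e}\left((X \times U)/G\right)}
{F_{d+e-j}\Omega_{i+e}\left((X \times U)/G\right)} .
\end{equation}

This does not depend on the pair. Indeed, by Lemma~\ref{lem:Niv}, the homotopy
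isomorphism and its inverse respect the filtrations. By the same lemma and
Theorem~\ref{thm:LM}$(iv)$, restriction to the complement of a closed subset of
dimension at most $m$ is onto, maps $F_m$ onto $F_m$, and has kernel inside
$F_m$. So it does not change $\Omega_*/F_m$. If $(V',U')$ is a second good pair
for $j$, these two facts, applied to $U \times U' \subset U \times V' \to U$
and symmetrically, identify both groups with the one defined by $U \times U'$.
A good pair for $j+1$ is good for $j$, so the groups \eqref{eqn:level} form an
inverse system.

\begin{defn}[\cite{Kr}]
For a commutative ring $\Lambda$, set
\[
\Omega^G_i(X)_{\Lambda} =
\varprojlim_j \left(\Omega^G_i(X)_j \otimes_{\Z} \Lambda\right),
\qquad
\Omega^G_*(X)_{\Lambda} = \bigoplus_{i \in \Z} \Omega^G_i(X)_{\Lambda}.
\]
We omit $\Lambda$ when it is $\Z$.
\end{defn}

For $\Lambda = \Q$ this is the convention of \cite[Section~8]{Kr}. Restriction
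to a closed subgroup $H$ is induced by pull-back along
$(X \times U)/H \to (X \times U)/G$, and the normalizer of $H$ acts through its
action on $(X \times U)/H$. Both commute with the identifications above, since
all the maps involved are smooth pull-backs.

\section{Reduction of connected groups to tori}\label{section:tori}
In this section $G = L \ltimes G^u$ is connected, with Levi subgroup $L$ and
unipotent radical $G^u$. Let $T \subset L$ be a split maximal torus and
$W = N_L(T)/T$, and choose representatives $\dot{w} \in N_L(T)(k)$. Fix a Borel
subgroup $B_L \supset T$ of $L$ and put $B = B_L G^u$. Then $G/B = L/B_L$ is
projective. We write $\fg, \fb, \ft$ for the Lie algebras of $G, B, T$, and
$r : G/T \to G/B$ for the projection. Each $w \in W$ acts on $G/T$ by
$gT \mapsto g\dot{w}T$.

\subsection{The Grothendieck--Springer map}
Let
\[
\tg = \{(x, gB) \in \fg \times G/B \ | \ x \in \Ad(g)\fb\}.
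\]
The projection $b : \tg \to G/B$ is an equivariant vector bundle, so $\tg$ is
smooth and geometrically irreducible of dimension $\dim \fg$. The projection
$\mu : \tg \to \fg$ is projective. Choose $\xi \in \ft$ with
$d\alpha(\xi) \neq 0$ for every root $\alpha$ of $L$, and define equivariant
maps
\[
\iota : G/T \to \fg, \ \ gT \mapsto \Ad(g)\xi; \qquad
s_w : G/T \to \tg, \ \ gT \mapsto (\Ad(g)\xi, g\dot{w}B).
\]
Note that $b \circ s_w = r \circ w$. The next lemma is standard for reductive
groups. We include the proof in order to cover all $G$.

\begin{lem}\label{lem:GS}
The map $\mu$ has degree $|W|$ and is \'etale at all points lying over the
image of $\iota$. The following square is Cartesian.
\begin{equation}\label{eqn:square}
\begin{CD}
\coprod_{w \in W} G/T @>{(s_w)}>> \tg \\
@V{({\rm id})}VV @VV{\mu}V \\
G/T @>{\iota}>> \fg
\end{CD}
\end{equation}
\end{lem}
\begin{proof}
We may assume $k$ algebraically closed. By the Bruhat decomposition of $L/B_L$,
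a point of $G/B$ has the form $n\dot{w}B$ with $n \in N_w$. Here
$N_w \subset L$ is a unipotent group normalized by $T$, whose Lie algebra
$\fn_w$ is a sum of root spaces and meets $\Ad(\dot{w})\fb$ in zero. If
$(\xi, n\dot{w}B) \in \tg$, then
\[
\Ad(n^{-1})\xi - \xi \in \fn_w \cap \Ad(\dot{w})\fb = 0 .
\]
The stabilizer of $\xi$ in $N_w$ is unipotent, and its Lie algebra is zero by
the choice of $\xi$. So it is trivial and $n = 1$. Thus the points of
$\mu^{-1}(\xi)$ are the $|W|$ points $(\xi, \dot{w}B)$.

At such a point, the image of $d\mu$ contains $\Ad(\dot{w})\fb$ and, by
equivariance, $[\fg, \xi]$. The first space contains $\ft$ and
${\rm Lie}(G^u)$, and the second contains every root space of $L$. Hence $d\mu$
is onto and $\mu$ is \'etale there. Being proper, $\mu$ is finite \'etale of
degree $|W|$ over an invariant neighborhood of $\xi$. Its pull-back along
$\iota$ is therefore exhausted by the $|W|$ disjoint sections $s_w$.
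\end{proof}

\subsection{The transfer}
Let $E \to Y$ be a principal $G$-bundle over any scheme $Y$. We keep the
letters $r, w, b, \mu, \iota, s_w$ for the induced maps of associated bundles.
These maps are l.c.i., since they are $Y$-morphisms between smooth $Y$-schemes.
Denote the structure maps by
\[
\pi : E/T \to Y, \qquad a : \fg_E \to Y, \qquad c : \tg_E \to Y,
\]
and put $\delta = \dim G/T$.

\begin{lem}\label{lem:HI}
The pull-backs $a^* : \Omega_*(Y) \to \Omega_*(\fg_E)$ and
$r^* : \Omega_*(E/B) \to \Omega_*(E/T)$ are isomorphisms.
\end{lem}
\begin{proof}
We apply Theorem~\ref{thm:LM}$(iii)$. The map $a$ is a vector bundle. Let
$\{N_i\}$ be the derived series of the unipotent radical of $B$. Then $r$ is
the composite of the maps $E/TN_{i+1} \to E/TN_i$. Each is a bundle with
structure group $TN_i$ and fiber the vector group $N_i/N_{i+1}$, on which $T$
acts linearly and $N_i$ by translations. So it is a torsor under a vector
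bundle.
\end{proof}

\begin{prop}\label{prop:Transfer}
The $\bL$-linear map
\[
\tau = (a^*)^{-1} \mu_* \, b^* (r^*)^{-1} :
\Omega_{* + \delta}(E/T) \to \Omega_*(Y)
\]
has the following properties.
\begin{enumerate}
\item[$(i)$] $\pi^* \tau = \sum_{w \in W} w^*$.
\item[$(ii)$] $\tau \pi^* - |W|$ is nilpotent on each group $\Omega_s(Y)$.
\end{enumerate}
\end{prop}
\begin{proof}
The square of associated bundles obtained from \eqref{eqn:square} is Cartesian.
It is Tor-independent because $\mu$ is \'etale over the image of $\iota$. Base
change gives $\iota^* \mu_* = \sum_w s_w^*$. Since $\pi = a \circ \iota$ and
$b \circ s_w = r \circ w$, we get
\[
\pi^* \tau = \iota^* \mu_* \, b^* (r^*)^{-1}
= \sum_{w} s_w^* \, b^* (r^*)^{-1} = \sum_w w^* .
\]

For $(ii)$, note that $a^* \tau \pi^* = \mu_* c^*$. Let $Z \subset Y$ be an
integral closed subscheme. The schemes $c^{-1}(Z)$ and $a^{-1}(Z)$ are
integral, being smooth over $Z$ with geometrically irreducible fibers. The map
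$\mu : c^{-1}(Z) \to a^{-1}(Z)$ has degree $|W|$, by Lemma~\ref{lem:GS} applied
over a geometric generic point of $Z$. Thus $\mu_* c^*[Z] = |W| \, a^*[Z]$ as
algebraic cycles. By Theorem~\ref{thm:LM}$(v)$ and Lemma~\ref{lem:HI}, the map
$\nu = \tau\pi^* - |W|$ has image in $\bL_{>0}\Omega_*(Y)$. As $\nu$ is
$\bL$-linear, $\nu^{s+1}$ has image in $(\bL_{>0})^{s+1}\Omega_*(Y)$, which is
zero in degree $s$. Since $\nu$ preserves degrees, this proves $(ii)$.
\end{proof}

\begin{thm}\label{thm:W-inv}
Let $G$ be a connected linear algebraic group, $T$ a split maximal torus of a
Levi subgroup, and $W$ the Weyl group. Let $\Lambda$ be a commutative ring in
which $|W|$ is invertible, for example $\Q$. Then for every $G$-scheme $X$,
restriction is an isomorphism
\[
\Omega^G_*(X)_{\Lambda} \xrightarrow{\cong}
\left(\Omega^T_*(X)_{\Lambda}\right)^W .
\]
\end{thm}
\begin{proof}
Fix $i$ and $j$. Choose a good pair $(V,U)$ for $G$ and $j$; it is also good
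for $T$. Apply Proposition~\ref{prop:Transfer} to $E = X \times U$. By
Lemma~\ref{lem:Niv}, the maps $\pi^*$ and $\tau$ descend to
\[
\pi^* : \Omega^G_i(X)_j \otimes \Lambda \ \rightleftarrows \
\Omega^T_i(X)_j \otimes \Lambda : \tau ,
\]
and both assertions of the proposition pass to these groups. By $(ii)$, the map
$\tau\pi^*$ is invertible, so $\pi^*$ is injective. Its image is fixed by $W$
because $\pi \circ w = \pi$. By $(i)$, every $W$-invariant element $x$ equals
$\pi^*(|W|^{-1}\tau x)$. So restriction is an isomorphism onto the invariants
for each $j$. Inverse limits commute with invariants, and the theorem follows.
\end{proof}

\begin{remk}
Modulo $\bL_{>0}$, the proof of Proposition~\ref{prop:Transfer} gives
$\pi^*\tau = \sum_w w^*$ and $\tau\pi^* = |W|$ on integral Chow groups. So the
argument also proves the analogue of Theorem~\ref{thm:W-inv} for Chow groups.
\end{remk}

\section{Failure of the localization sequence}\label{section:Loc}
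In this section we disprove \cite[Theorem~5.1]{Kr}. The mechanism is the
familiar failure of $2$-adic completion to be exact on a free presentation of
$\bigoplus_n \Z/2^n$. We first build a surface whose zero-cycles have torsion
of this kind. The idea of obtaining torsion cycles as exterior products with
torsion points of an elliptic curve appears in the work of Schoen
\cite{Schoen}.

\subsection{Torsion zero-cycles}
Let $K = \C((q))$ and $K_n = \C((u_n))$, where $u_n = q^{1/2^n}$. Let $C$ be
the Tate elliptic curve over $K$, so that
$C(\overline{K}) \cong \overline{K}^{\times}/q^{\Z}$ as Galois modules
\cite{Tate}. Then $u_n$ is a point of order $2^n$ in $C(K_n)$. Let $D$ be an
elliptic curve over $\C$, and let the abelian variety $R_n$ be the Weil
restriction of $D_{K_n}$ from $K_n$ to $K$. Set
\[
k_n = K(R_1 \times \cdots \times R_n), \qquad k = \bigcup_n k_n, \qquad
S = C_k \times D_k .
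\]
The generic point of $R_n$ gives a point $\eta_n \in D(k_n \otimes_K K_n)$. Let
$z_n \in CH_0(S)$ be the norm, from $k \otimes_K K_n$ to $k$, of
\[
([u_n] - [0]) \times ([\eta_n] - [0]),
\]
where $0$ denotes the origin of either curve. Then $z_n$ is defined over $k_n$,
and $2^n z_n = 0$.

We use three standard facts about Brauer groups in characteristic zero
\cite{CTS}.
\begin{enumerate}
\item[(a)] On a projective variety $P$ over a field $\kappa$, evaluation of a
Brauer class at closed points, followed by corestriction, defines a
homomorphism $CH_0(P) \to \Br(\kappa)$ compatible with field extensions.
\item[(b)] If $P$ is smooth and integral with a rational point, then
$\Br(\kappa) \to \Br(\kappa(P))$ is injective.
\item[(c)] A discrete valuation on $\kappa$ with uniformizer $u$ and residue
field $\kappa_0$ of characteristic zero has a residue map
$\Br(\kappa)[m] = H^2(\kappa, \mu_m) \to H^1(\kappa_0, \Z/m)$. It commutes with
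extensions of ramification index one. For unramified
$\psi \in H^1(\kappa, \Z/m)$, it sends $(u) \cup \psi$ to the reduction of
$\pm\psi$.
\end{enumerate}

\begin{lem}\label{lem:cycles}
For $n \ge 2$, the class $2^{n-1}z_n$ is not congruent modulo $2^n CH_0(S)$ to
a cycle defined over $k_{n-1}$.
\end{lem}
\begin{proof}
Put $m = 2^n$ and $u = u_n$, and let a prime denote $- \otimes_K K_n$. Since
$K_n/K$ is Galois, $R_i' \cong D^{2^i}_{K_n}$ for $i \le n$. So, with
$A = D^{m-2}$, we have
\[
k_{n-1}' = K_n(A), \qquad k_n' = K_n(A \times D^m).
\]
The Galois conjugates of $\eta_n$ are the $m$ projections $p_i : D^m \to D$.

Over $K_n$ we have $C[m] = \mu_m \times \langle u \rangle$. Multiplication by
$m$ on $C$ is a $C[m]$-torsor, and projection to $\mu_m$ turns it into a class
$\chi \in H^1(C_{K_n}, \mu_m)$. Its value at the point given by
$x \in K_n^{\times}$ is the Kummer class $(x)$. Thus $\chi$ vanishes at the
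origin. It has value $(u)$ at every conjugate of $u$, since roots of unity are
$m$-th powers in $\C$. Choose $\psi \in H^1(D, \Z/m)$ of order $m$. It vanishes
at the origin, which is a complex point.

Evaluate the Brauer class of $\chi \cup \psi$ on zero-cycles as in (a). Over
$k_n'$, the cycle $z_n$ is the sum of the conjugates of
$([u]-[0]) \times ([\eta_n]-[0])$. So its value is $(u) \cup \Psi$, where
$\Psi = \sum_i p_i^*\psi \in H^1(D^m, \Z/m)$ has order $m$.

If the lemma fails, then $(u) \cup 2^{n-1}\Psi$ agrees in $\Br(k')$ with a
class from $\Br(k'_{n-1})[m]$. By (b), they already agree in $\Br(k'_n)$, as
$k'$ is a union of function fields of abelian varieties over $k'_n$. Take
residues along the special fiber of $(A \times D^m)_{\C[[u]]}$. By (c), the
class $2^{n-1}\Psi \in H^1(\C(A \times D^m), \Z/m)$ comes from $\C(A)$, so it
vanishes over $\overline{\C(A)}(D^m)$. But it defines a connected \'etale
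double cover of the complex variety $D^m$, and this cover remains integral over
$\overline{\C(A)}$. This is a contradiction.
\end{proof}

\subsection{The counterexample}
\begin{thm}\label{thm:Loc}
With $k$ and $S$ as above, let $G = \G_m$ act trivially on $S$ and with weight
two on $\A^1$. Then the sequence
\[
\Omega^G_0(S \times \{0\}) \to \Omega^G_0(S \times \A^1) \to
\Omega^G_0\left(S \times (\A^1 - \{0\})\right)
\]
is not exact.
\end{thm}
\begin{proof}
Use the good pairs $(\A^j, \A^j - \{0\})$ with the scalar action. For this
sequence of pairs, equivariant cobordism is the inverse limit of the cobordism
groups of the mixed quotients, without dividing by the filtration
\cite[Remark~14]{HML}. The three mixed quotients are $S \times \P^{j-1}$, the
total space of $\sO(2)$ on it, and the complement of the zero section. Put
$t = c_1(\sO(1))$, of degree $-1$. By homotopy invariance and the projective
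bundle formula \cite{LM}, the first two groups consist of homogeneous power
series in $t$ over $\Omega_*(S)$. The map between them is multiplication by
\[
c_1(\sO(2)) = t(2 - h),
\]
where $h \in t\bL[[t]]$ is a series of degree zero given by the formal group
law.

Since $\Omega_0(S) = CH_0(S)$, we can form
\[
x = \sum_{n \ge 2} t h^n z_n \in \Omega^G_0(S \times \A^1).
\]
Each term $t h^n z_n = t(h^n - 2^n)z_n$ is a multiple of $t(2-h)$. Modulo $t^j$
the sum is finite, so it comes from the zero section. Hence $x$ maps to zero in
the third group.

Suppose that $x = t(2-h)y$ for a power series $y$, and cancel $t$. Apply to the
coefficients the natural ring homomorphism $\Omega_*(S) \to K_0(S)$ of
\cite[Theorem~1.2.18]{LM}, with the Bott element set to $1$. It carries the
formal group law to $v + v' - vv'$, and hence $h$ to $t$. It sends a closed
point $P$ to $[\sO_P]$. Next apply the additive map
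$c_1^2 - 2c_2 : K_0(S) \to CH_0(S)$, which sends $[\sO_P]$ to $2[P]$
\cite[Example~15.3.1]{Fulton}. We obtain
\[
\sum_{n \ge 2} 2 z_n t^n = (2-t) \sum_{i \ge 0} y_i t^i
\quad \text{with } y_i \in CH_0(S).
\]
Thus $y_{i-1} = 2y_i - 2z_i$ for $i \ge 2$. Iterating gives, for every
$n \ge 2$,
\[
y_1 + \sum_{i=2}^{n} 2^{i-1} z_i = 2^n (y_{n+1} - z_{n+1}).
\]
For large $n$, the cycles $y_1, z_2, \ldots, z_{n-1}$ are all defined over
$k_{n-1}$. This contradicts Lemma~\ref{lem:cycles}.
\end{proof}

\begin{remk}
The example uses a specially constructed ground field. It does not decide
whether the integral sequence is exact over $\C$ or over a number field.
\end{remk}

\end{document}
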